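\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{{\rm length}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ha}{{\cal H}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\subs}[1]{\medskip\noindent{\it #1}\par\nobreak\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1} {\sl #2}\par\medskip}
\newcommand{\refer}[1]{\smallskip\noindent[#1]}

\begin{document}

\title{Non-contractible strictly ergodic Hamiltonian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Polterovich asked which elements of the fundamental group of the group $G$ of Hamiltonian diffeomorphisms contain strictly ergodic loops. He constructed such loops in the trivial class and showed that a smooth one forces the asymptotic Hofer norm of its class to vanish. We construct smooth strictly ergodic loops in every class defined by two commuting elements of $G$ of finite order. This solves his problem on the $2$-sphere, and gives a complete answer for $\CP^2$ and for $S^2$-bundles over $S^2$ with rational symplectic class. We also find the regularity at which the obstruction appears. It holds for Lipschitz loops. On the other hand, on every closed symplectic manifold, every class contains a strictly ergodic loop which is H\"older with all exponents less than one.

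\sect{1. Introduction and results}

\subs{1.1 Polterovich's question}

Throughout the paper $(Y,\Omega)$ is a closed connected symplectic manifold, $\mu$ is its volume normalized to be a probability measure, and $G$ is its group of Hamiltonian diffeomorphisms with the $C^\infty$-topology. A continuous loop $h:S^1=\R/\Z\to G$ and a number $\alpha$ determine the map
$$T_{h,\alpha}(t,y)=(t+\alpha,h(t)y)$$
of $S^1\times Y$, which preserves $dt\,d\mu$. This map is {\it strictly ergodic} if it has no other invariant probability measure. The loop $h$ is called strictly ergodic if this happens for some irrational $\alpha$. Question 1.1.A of [P2] asks which classes $\gamma\in\pi_1(G)$ contain such loops.

The known restriction comes from Hofer's geometry. The length of a smooth path in $G$ is $\int\max_y|H(t,y)|\,dt$, where $H(t,\cdot)$ is its Hamiltonian, always normalized to have zero mean. Let $\|\gamma\|$ be the infimum of the lengths of loops in the class $\gamma$, and put $\|\gamma\|_\infty=\lim\|\gamma^N\|/N$. The two main results of [P2] are as follows. The trivial class contains a smooth strictly ergodic loop, provided $G$ is closed in ${\rm Diff}(Y)$. A class which contains a smooth strictly ergodic loop has $\|\gamma\|_\infty=0$.

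Two problems were left open there. The first (1.7.A) concerns classes of finite order, on which the obstruction says nothing, and in particular the non-trivial class for $Y=S^2$. The second (1.7.B) concerns loops which are only continuous. We settle the case of the sphere and the continuous case. Here is the outcome for smooth loops in the basic examples.

\stat{Theorem 1.1.A.}{Let $Y$ be one of the following: $S^2$; $\CP^2$; the product $S^2\times S^2$, where the ratio of the areas of the factors is rational; the one-point blow up of $\CP^2$, where the ratio of the areas of the exceptional divisor and of a line is rational. For $\gamma\in\pi_1(G)$ the following are equivalent:

(i) $\gamma$ contains a smooth strictly ergodic loop;

(ii) $\|\gamma\|_\infty=0$;

(iii) $\gamma$ has finite order.

\noindent In particular, for $Y=S^2$ there is a non-contractible smooth strictly ergodic loop.}

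This is deduced in 1.4 from results which hold for all $Y$.

We use Ono's theorem [On] that the flux group is discrete, through two standard consequences. The group $G$ is closed in ${\rm Diff}(Y)$. The Weinstein chart $S\mapsto W(S)$ identifies a neighbourhood of $0$ in the space of smooth functions of zero mean with a neighbourhood of the identity in $G$. In particular, uniformly close loops are homotopic.

We regard $\pi_1(G)$ as a central subgroup of the universal cover $\widetilde G$. Thus $h$ represents $\gamma$ when its lift satisfies $\tilde h(t+1)=\gamma\tilde h(t)$. We write $[B,A]=BAB^{-1}A^{-1}$. For a function $V$, the symbol $\|V\|$ is the uniform norm.

\subs{1.2 Existence of smooth loops}

If $a,b\in G$ commute, the commutator $[\tilde b,\tilde a]$ of their lifts lies in $\pi_1(G)$ and does not depend on the lifts. For example, the half-turns of $S^2$ about two perpendicular axes give the non-trivial class.

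Call an irrational number $\alpha$ {\it $m$-Liouville} if for all coprime integers $p_0,q_0$ there is a sequence of integer pairs $(p,q)\equiv(p_0,q_0)$ mod $m$, with $q\to+\infty$, along which $q^r|q\alpha-p|\to0$ for every $r$. These numbers form a residual set, since the fractions $p/q$ with prescribed residues and with $q$ above any given bound are dense. For $m=1$ they are the Liouville numbers.

\stat{Theorem 1.2.A.}{Let $a,b\in G$ commute, and let $a^m=b^m=\id$. For every $m$-Liouville number $\alpha$, the class $[\tilde b,\tilde a]$ contains a smooth loop $h$ such that $T_{h,\alpha}$ is strictly ergodic.}

The case $a=b=\id$ is the existence theorem of [P2], now with an arbitrary prescribed Liouville rotation number.

\stat{Corollary 1.2.B.}{Let a compact connected Lie group $K$ act on $Y$ by Hamiltonian diffeomorphisms, and let $\zeta\in\pi_1(K)$ have finite order. Then the image of $\zeta$ in $\pi_1(G)$ contains a smooth strictly ergodic loop.}

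The proofs are in \S 3. As in [P2], we use approximation by conjugation [AK], [FH]. Polynomial estimates are the usual way to prescribe a Liouville number, see [FS]. The difference is that we start from a skew product whose return maps over rational rotations are non-trivial elements of the group generated by $a$ and $b$. A conjugation has to commute with the return map, so it cannot spread the fixed points of that map over $Y$. We overcome this by changing the residues of $p$ and $q$ from step to step.

For $SO(3)$, the starting skew product appears in Karaliolios's note [Ka] as the model for cocycles of degree zero which are not homotopic to a constant. That note and the classification [HPZ] concern almost reducibility. Uniquely ergodic $SO(3)$-cocycles close to constants were constructed by Eliasson [El].

\subs{1.3 Continuous and H\"older loops}

Embed $Y$ in some $\R^D$. We call a loop $h$ {\it $\beta$-H\"older} (or {\it Lipschitz}, if $\beta=1$) if it is so as a map $S^1\to C^k(Y,\R^D)$ for every $k$. Thus only the regularity in $t$ is relaxed.

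An irrational $\alpha$ is {\it of Roth type} if for every $\eps>0$ there is $c>0$ such that $\dist(q\alpha,\Z)\geq cq^{-1-\eps}$ for all $q\geq1$. Almost every number is of Roth type.

\stat{Theorem 1.3.A.}{For every $Y$, every $\gamma\in\pi_1(G)$ and every irrational $\alpha$, there is a continuous loop $h$ in the class $\gamma$ such that $T_{h,\alpha}$ is strictly ergodic. If $\alpha$ is of Roth type, $h$ can be chosen $\beta$-H\"older for all $\beta<1$ simultaneously.}

This answers Polterovich's question completely in the continuous category and in every H\"older category below Lipschitz. The range of exponents is optimal. Indeed, for the monotone blow up of $\CP^2$ every non-trivial class has positive asymptotic norm [P1], and so contains no Lipschitz strictly ergodic loop by Theorem 1.4.A below.

The proof is in \S 4. Spreading a perturbation along a Rokhlin tower is a familiar device for continuous cocycles, see for instance [ABD]. For the role of regularity in the case of circle-valued cocycles of non-zero degree, see [F] and [ILR].

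\subs{1.4 An obstruction via commutators}

Lengths of paths define a bi-invariant pseudo-distance $\rho$ on $\widetilde G$, with $\rho(1,\gamma)=\|\gamma\|$ for $\gamma\in\pi_1(G)$. Put
$$\kappa(\gamma)=\inf\{\rho(\gamma,[B,A])\;:\;A,B\in\widetilde G\}.$$
Distances to commutators are known to be related to Hamiltonian fibrations over surfaces of positive genus, see [En] and [LS].

\stat{Theorem 1.4.A.}{One always has $\|\gamma\|_\infty\leq\kappa(\gamma)$. If $\gamma$ contains a Lipschitz strictly ergodic loop, then $\kappa(\gamma)=0$.}

So being a commutator of lifts of periodic maps is sufficient for a class to contain a smooth strictly ergodic loop, and being a Hofer limit of commutators is necessary.

\medskip\noindent{\bf Proof of Theorem 1.1.A:}
We quote the following facts.

For $S^2$, $\CP^2$ and the product of two spheres of equal area, $G$ is homotopy equivalent to its subgroup $K=SO(3)$, $PU(3)$ and $SO(3)\times SO(3)$ respectively [Sm], [Gr]. For the product of spheres of different areas, $\pi_1(G)$ is generated by the image of $\pi_1(K)$, where $K=SO(3)\times SO(3)$, and one more element. For the blow up it is cyclic, and we put $K=\{1\}$. The last two statements are from [AM]; see also [AL].

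In the non-monotone cases of our list there is a Hofer-Lipschitz homogeneous quasi-morphism on $\widetilde G$ whose restriction to $\pi_1(G)$ is a non-zero homomorphism to $\R$ [Os]. This homomorphism vanishes whenever $\|\gamma\|_\infty=0$. By the description of the generators, its kernel is the image of $\pi_1(K)$. For the monotone blow up, $\|\gamma\|_\infty>0$ for all $\gamma\neq1$ by [P1].

Thus in every case (ii) implies that $\gamma$ comes from the finite group $\pi_1(K)$. This gives (iii), and it gives (i) by 1.2.B. Clearly (iii) implies (ii). Finally (i) implies (ii) by [P2], or by 1.4.A.
\QED

\subs{1.5 Commutators and ergodic sums}

For a smooth loop $h$ and $\alpha\in\R$, let $\ell_N(h,\alpha)$ be the length of the loop $h(t+(N-1)\alpha)\cdots h(t+\alpha)h(t)$. The argument of [P2, 1.4] bounds $\|\gamma\|_\infty$ by $\ell_N/N$. The next statement identifies the best bound of this kind.

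\stat{Proposition 1.5.A.}{We have $\|\gamma\|_\infty\leq\kappa(\gamma)=\inf\ell_N(h,\alpha)/N$, where the infimum is over all $N\geq1$, all $\alpha$ and all smooth loops $h$ in the class $\gamma$.}

\noindent{\it Proof:} Note that $\rho(\gamma,[B,A])=\rho(\gamma A,BAB^{-1})$.

1) Suppose that this number is less than $c$. Join $A$ to $\gamma B^{-1}AB$ by a smooth path $A(t)$ of length less than $c$, and join $1$ to $B$ by a smooth path $B(t)$. Take both paths constant near the ends of $[0,1]$. The path $B(t)A(t)B(t)^{-1}$ runs from $A$ to $\gamma A$, so it projects to a smooth loop $h$ in the class $\gamma$. We have
$$\|\gamma^N\|\leq\ell_N(h,0)\leq Nc+2\,\length(B(\cdot)).$$
Hence both $\|\gamma\|_\infty$ and the infimum are at most $\kappa(\gamma)$.

2) Let $h$ be any smooth loop in the class $\gamma$, and let $p/q$ be a fraction in lowest terms. Put $A(t)=\tilde h(t+(q-1)p/q)\cdots\tilde h(t+p/q)\tilde h(t)$. Then
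$$A(t+1)=\gamma^qA(t),\qquad A(t+p/q)=\gamma^p\,\tilde h(t)A(t)\tilde h(t)^{-1}.$$
Writing $1=kp+lq$, we see that $\gamma A(t)=BA(t+1/q)B^{-1}$ for some $B$ depending on $t$. Therefore
$$\kappa(\gamma)\leq\rho(\gamma A(t),BA(t)B^{-1})=\rho(A(t+1/q),A(t)).$$
Sum this over $t=0,1/q,\dots,(q-1)/q$, and cut the product defining $A(t)$ into blocks of $N$ factors. We get
$$q\,\kappa(\gamma)\leq\ell_q(h,p/q)\leq\frac qN\,\ell_N(h,p/q)+N\,\length(h).$$
Divide by $q$, and let $p/q\to\alpha$ with $q\to\infty$. This gives $\kappa(\gamma)\leq\ell_N(h,\alpha)/N$.
\QED

\noindent{\bf Proof of Theorem 1.4.A:}
Put $|F|_*=\int_0^1\max_y|F(t,y)|\,dt$. This norm is invariant under our skew products. If $h$ is smooth and $H$ generates $h^{-1}$, the composition formula for Hamiltonians gives, as in [P2, 1.4],
$$\ell_N(h,\alpha)=\Big|\sum_{j=0}^{N-1}H\circ T_{h,\alpha}^j\Big|_*.\eqno(1)$$

Now let $h$ be Lipschitz, with $T_{h,\alpha}$ strictly ergodic. Write $h(t)=h_0(t)W(S_t)$, where $h_0$ is a smooth loop uniformly close to $h$. The curve $S_t$ is Lipschitz in every $C^k(Y)$, and hence in every Sobolev Hilbert space. So it is the integral of a bounded measurable derivative. For every $k$, its mollifications $S^\eps$ in $t$ converge to $S$ uniformly in $C^k(Y)$, and $\partial_tS^\eps\to\partial_tS$ in $L^1(S^1,C^k(Y))$.

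The smooth loops $h_\eps=h_0W(S^\eps)$ converge uniformly to $h$, so they represent $\gamma$ for small $\eps$. Up to sign and normalization, the Hamiltonian of $W(S^\eps_t)$ is $\partial_tS^\eps_t$ composed with a diffeomorphism which depends continuously on $S^\eps_t$. Hence the Hamiltonians $H_\eps$ of $h_\eps^{-1}$ converge in the norm $|\cdot|_*$.

Given $\eta>0$, fix $F=H_{\eps_0}$ such that $|H_\eps-F|_*<\eta$ for all $\eps<\eps_0$. The function $F$ is continuous and has zero mean. By strict ergodicity, $\|\frac1N\sum_{j<N}F\circ T_{h,\alpha}^j\|<\eta$ for some $N$. The same inequality holds with $h_\eps$ in place of $h$ when $\eps$ is small. By (1), $\ell_N(h_\eps,\alpha)/N<2\eta$. Now apply 1.5.A.
\QED

\subs{1.6 Remarks and open problems}

{\bf 1.6.A. The smooth case in general.} One would like to know whether conditions (i) and (ii) of 1.1.A are equivalent for every $Y$. We neither prove nor disprove this. By 1.4.A, a positive answer would imply that every class of finite order is a Hofer limit of commutators. We do not know whether this is so, and we have no example with $\kappa(\gamma)>\|\gamma\|_\infty$. All classes produced by 1.2.A have finite order.

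\medskip
{\bf 1.6.B. Loops of rotations.} Suppose that $a$ and $b$ in 1.2.A lie in a compact connected Lie group $K\subset G$ which acts transitively. Then $h$ can be taken in $K$. Indeed, in \S 3 one may use only paths in $K$ and Hamiltonians from its Lie algebra, since this space of functions is invariant under $a$ and $b$ and its differentials span every cotangent space. Thus the non-contractible loop on $S^2$ can be chosen to consist of rotations.

\sect{2. Averaging}

Both constructions need a version of the averaging property [P2, 2.1.B] in which only prescribed Hamiltonians may be used. We obtain it from Doeblin's classical minorization argument for Markov chains.

Fix a smooth surjection $\vartheta:S^1\to[-1,1]$ which vanishes on $[-\frac14,\frac14]$. For a smooth function $H$ on $Y$ with Hamiltonian flow $\varphi_H^s$, define a loop and an operator on $C(Y)$ by
$$g_H(s)=\varphi_H^{\vartheta(s)},\qquad M_HV=\int_0^1V\circ g_H(s)\,ds.$$
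The operator $M_H$ is positive, fixes the constants and preserves the mean.

\stat{Lemma 2.A.}{Let $\cal F$ be a set of smooth functions whose differentials span every cotangent space of $Y$. There are $H_1,\dots,H_R\in\cal F$ and $\eps>0$ such that $M=M_{H_R}\cdots M_{H_1}$ satisfies
$$MV\geq\eps\int V\,d\mu\quad\hbox{for all continuous }V\geq0.\eqno(2)$$}

\noindent{\it Proof:} Fix a Riemannian metric. By compactness, there are $H_1,\dots,H_r\in\cal F$ whose Hamiltonian vector fields span every tangent space. For each $y$ the map
$$P_y(s_1,\dots,s_r)=\varphi_{H_1}^{s_1}\cdots\varphi_{H_r}^{s_r}y$$
sends $0$ to $y$ and is a submersion at $0$. By the inverse function theorem with parameters and compactness, the image under $P_y$ of Lebesgue measure on $[-1,1]^r$ dominates a fixed positive multiple of $\mu$ on a ball $B(y,\delta)$. Here neither the multiple nor $\delta>0$ depends on $y$.

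Since $\vartheta$ is Lipschitz and onto, the image of $ds$ under $\vartheta$ dominates a positive multiple of Lebesgue measure on $[-1,1]$. So $Q=M_{H_r}\cdots M_{H_1}$ satisfies
$$QV(y)\geq c\int_{B(y,\delta)}V\,d\mu\qquad(V\geq0)$$
with some $c>0$.

Take $L>3\,{\rm diam}(Y)/\delta$. Any two points are joined by a chain of $L$ steps shorter than $\delta/3$. If the intermediate points move by less than $\delta/3$, the steps stay shorter than $\delta$. Hence $Q^L$ satisfies (2) with $\eps=c^L(\min_y\mu(B(y,\delta/3)))^{L-1}$.
\QED

Let $M$ be any linear operator which fixes the constants and satisfies (2). Applying (2) to $\|V\|\pm V$, we get
$$\|MV\|\leq(1-\eps)\|V\|\quad\hbox{for all $V$ of zero mean.}\eqno(3)$$

\sect{3. Constructing smooth loops}

\subs{3.1 The model skew products}

Fix $a,b,m,\alpha$ as in 1.2.A, and put $\gamma=[\tilde b,\tilde a]$. Let $\Gamma$ be the finite abelian group generated by $a$ and $b$, and let
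$$EV=\frac1{|\Gamma|}\sum_{x\in\Gamma}V\circ x.$$
Let $\cal P$ be the set of smooth paths $\phi:\R\to G$ with $\phi(t+1)=\phi(t)b$. It is non-empty since $G$ is connected. For $\phi\in\cal P$ put
$$h_\phi(t)=\phi(t+\alpha)\,a\,\phi(t)^{-1}.$$
A lift of $\phi$ satisfies $\tilde\phi(t+1)=\tilde\phi(t)\tilde b$ for some lift $\tilde b$ of $b$, and $\tilde b\tilde a\tilde b^{-1}=\gamma\tilde a$. So $h_\phi$ is a loop in the class $\gamma$.

Let $\cal R$ be the closure of $\{h_\phi:\phi\in{\cal P}\}$ in $C^\infty(S^1,G)$. All its elements represent $\gamma$. The map $h\mapsto T_{h,\alpha}$ identifies $\cal R$ with a closed subset of ${\rm Diff}(S^1\times Y)$, so $\cal R$ is a Baire space.

Fix a continuous function $F$ of zero mean on $S^1\times Y$. Put
$$D(h,F)=\inf_N\Big\|\frac1N\sum_{j=0}^{N-1}F\circ T_{h,\alpha}^j\Big\|,$$
$$U_\phi(y)=\int_0^1F(t,\phi(t)y)\,dt,\qquad V_\phi=EU_\phi.$$
The function $V_\phi$ has zero mean on $Y$.

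\stat{Lemma 3.1.A.}{$D(h_\phi,F)\leq\|V_\phi\|$.}

\noindent{\it Proof:} The $j$-th iterate of the skew product sends $(t,\phi(t)y)$ to $(t+j\alpha,\phi(t+j\alpha)a^jy)$. The path $\phi$ has period $m$. The translation by $(\alpha,1)$ of $\R/m\Z\times\Z/m\Z$ is uniquely ergodic. The functions $(t,i)\mapsto F(t,\phi(t)a^iy)$, $y\in Y$, form a compact family on this group. So the ergodic averages of $F$ at $(t,\phi(t)y)$ converge, uniformly in $t$ and $y$, to
$$\frac1{m^2}\sum_{i=0}^{m-1}\int_0^mF(s,\phi(s)a^iy)\,ds=\frac1{m^2}\sum_{i,j=0}^{m-1}U_\phi(b^ja^iy)=V_\phi(y).$$
\QED

\subs{3.2 The perturbation step}

Call a smooth real function on $Y$ {\it admissible} if it is invariant under $a^{q_0}b^{p_0}$ for some coprime integers $p_0,q_0$.

\stat{Lemma 3.2.A.}{Every smooth real function on $Y$ is a finite sum of admissible ones.}

\noindent{\it Proof:} Write the function as a sum of complex functions $H_\chi$ with $H_\chi\circ x=\chi(x)H_\chi$ for $x\in\Gamma$, where $\chi$ runs over the characters of $\Gamma$. Let $\chi(a)=e^{2\pi iu/m}$ and $\chi(b)=e^{2\pi iv/m}$ with $1\leq u,v\leq m$. For $(q_0,p_0)=(v,-u)/\gcd(u,v)$ we have $\chi(a^{q_0}b^{p_0})=1$. Thus the real part of $H_\chi$ is admissible.
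\QED

\stat{Lemma 3.2.B.}{Let $\phi\in\cal P$ and let $H$ be admissible. There is a sequence of paths $\phi'\in\cal P$ along which $h_{\phi'}\to h_\phi$ in the $C^\infty$-topology and $V_{\phi'}\to EM_HV_\phi$ uniformly.}

\noindent{\it Proof:}
1) Let $H$ be invariant under $c=a^{q_0}b^{p_0}$. Choose integers $k,l$ with $kp_0+lq_0=1$, and put $z=a^kb^{-l}$. Then
$$z^{p_0}=ac^{-l},\qquad z^{q_0}=b^{-1}c^k.$$
In particular $c$ and $z$ generate $\Gamma$. Define $g:\R\to G$ by
$$g(s+j)=z^jg_H(s)z^{-j},\qquad s\in[0,1],\ j\in\Z.$$
This path is smooth, because $g_H$ is the identity near the integers. It has period $m$, and its values commute with $c$. So for $(p,q)\equiv(p_0,q_0)$ mod $m$ and all real $s$,
$$g(s+p)=ag(s)a^{-1},\qquad g(s+q)=b^{-1}g(s)b.\eqno(4)$$

2) Let $(p,q)$ run through the sequence from the definition of an $m$-Liouville number. Put $\delta=q\alpha-p$ and $\phi'(t)=\phi(t)g(qt)$. The second identity in (4) shows that $\phi'\in\cal P$. The first one gives
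$$h_{\phi'}(t)=\phi(t+\alpha)\,a\,\big(g(qt+\delta)g(qt)^{-1}\big)\,\phi(t)^{-1}.$$
As a map of $(t,y)$, the factor in parentheses is within $C_rq^r|\delta|$ of the identity in the $C^r$-norm. Hence $h_{\phi'}\to h_\phi$.

3) Since $g$ is periodic and $q\to\infty$, we have, uniformly in $y$,
$$U_{\phi'}(y)=\int_0^1F(t,\phi(t)g(qt)y)\,dt\;\longrightarrow\;\frac1m\int_0^mU_\phi(g(s)y)\,ds.$$
Apply $E$, and use that $E(V\circ x)=EV$ for $x\in\Gamma$. We get
$$V_{\phi'}\longrightarrow\frac1m\sum_{j=0}^{m-1}EM_H(U_\phi\circ z^j).$$
The loop $g_H$ commutes with $c$, so $EM_H(V\circ c)=EM_HV$ for every $V$. Therefore the limit equals
$$\frac1{m^2}\sum_{i,j=0}^{m-1}EM_H(U_\phi\circ z^jc^i)=EM_HEU_\phi=EM_HV_\phi.$$
\QED

\subs{3.3 Proof of 1.2.A}

For $\eta>0$ the set $\{h\in{\cal R}:D(h,F)<\eta\}$ is open. We claim that it is dense.

Let ${\cal U}\subset{\cal R}$ be open and non-empty, and let $\cal V$ be the closure in $C(Y)$ of $\{V_\phi:h_\phi\in{\cal U}\}$. The set $\cal V$ is non-empty and consists of functions of zero mean. By 3.2.B it is invariant under $EM_H$ for every admissible $H$.

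By 3.2.A we may apply Lemma 2.A to the set of admissible functions. With the resulting $H_1,\dots,H_R$ put
$$M=(EM_{H_R})\cdots(EM_{H_1}).$$
Since $EV\geq V/|\Gamma|$ for $V\geq0$, this operator satisfies (2) with a smaller positive $\eps$. It preserves $\cal V$, so $0\in\cal V$ by (3). Now the claim follows from 3.1.A.

Let $F$ run through a countable dense set of continuous functions of zero mean, and let $\eta$ run through the numbers $1/n$. By Baire's theorem, some $h\in\cal R$ has $D(h,F)=0$ for all these $F$. Every invariant probability measure $\nu$ of $T_{h,\alpha}$ satisfies $|\int F\,d\nu|\leq D(h,F)$. Hence $\nu=dt\,d\mu$.
\QED

\subs{3.4 Proof of 1.2.B}

We use Goto's argument [Go]; for the general theory of such commuting pairs see [BFM]. The quotient $K/[K,K]$ is a torus, so $\zeta$ comes from $\pi_1([K,K])$. We may therefore assume that $K$ is semisimple. Then its universal cover is compact, and the central element $\zeta$ lies in a maximal torus ${\bf T}$ of this cover.

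A Coxeter element $w$ of the Weyl group fixes no non-zero vector in the Lie algebra of ${\bf T}$. So the endomorphism $x\mapsto w(x)x^{-1}$ of ${\bf T}$ is onto and has finite kernel. Let $A$ be a preimage of $\zeta$, and let $B$ represent $w$ in the normalizer of ${\bf T}$. Then $[B,A]=\zeta$. Both $A$ and $B$ have a positive power in the finite kernel, so they have finite order. Apply 1.2.A to their images in $G$.
\QED

\sect{4. Constructing H\"older loops}

In this section we prove Theorem 1.3.A. We squeeze a fixed loop of class $\gamma$ into shorter and shorter intervals. A suitable conjugation turns each squeezing into a small perturbation. Off the short interval the loop is trivial, and this leaves room for averaging. The conjugations are built from a fixed compact subset of $G$, and this is what gives the H\"older estimate.

\subs{4.1 Notation}

The letter $C$ stands for constants which may change from line to line. They may depend on the order $k$ of differentiation and on a test function, but not on $n$, $t$ or $y$.

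Let $\|\cdot\|_k$ be the $C^k$-norm of functions on $Y$. For $u,v\in G$ put
$$d_k(u,v)=\sup_{\|V\|_{k+1}\leq1}\big(\|V\circ u-V\circ v\|_k+\|V\circ u^{-1}-V\circ v^{-1}\|_k\big).$$
These distances define the topology of $G$, and a sequence which is Cauchy for all of them converges in $G$. Norms of composition operators are submultiplicative. So if $\Phi,\Phi'$ are products of $O(n)$ elements of a fixed compact subset of $G$, then
$$\|V\circ\Phi^{\pm1}\|_k\leq C^n\|V\|_k,\qquad d_k(\Phi u\Phi',\Phi v\Phi')\leq C^nd_k(u,v).\eqno(5)$$
We denote the Hamiltonian of a smooth loop $u$ by $\Ha[u]$. It satisfies
$$\Ha[uv]=\Ha[u]+\Ha[v]\circ u^{-1}.\eqno(6)$$
All estimates for loops are uniform in $t$.

We recall three standard facts about a denominator $q\geq2$ of a continued fraction convergent of $\alpha$. First, $\dist(q\alpha,\Z)<1/q'<1/q$, where $q'$ is the next denominator. Second, $\dist(j\alpha,\Z)>1/(2q)$ for $0<j<q$. Third, the Denjoy--Koksma inequality gives
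$$\Big|\frac1q\sum_{j=0}^{q-1}\psi(t+j\alpha)-\int_0^1\psi\Big|\leq\frac{{\rm Lip}(\psi)}q\eqno(7)$$
for every Lipschitz function $\psi$ on $S^1$.

Choose denominators $2\leq q_1<N_1<q_2<N_2<\dots$ as follows: $N_n$ is the least one with $N_n\geq2^{n^2}q_n$, and $q_{n+1}$ is the least one with $q_{n+1}\geq2^{n^2}N_n$. For every $C$,
$$C^nq_n/N_n\to0,\qquad C^nN_n/q_{n+1}\to0.\eqno(8)$$
Since $\log q_n$ grows at least like $n^3$, both $C^n$ and $2^{n^2}$ are $q_n^{o(1)}$. If $\alpha$ is of Roth type, the first fact gives $q'=q^{1+o(1)}$, and therefore
$$q_{n+1}=q_n^{1+o(1)}.\eqno(9)$$
Finally put $r_n=1/(4nq_n)$.

\subs{4.2 Squeezing}

Let $f:\R\to G$ be a smooth $1$-periodic loop in the class $\gamma$ with $f(0)=\id$. Let $\sigma:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $t,\lambda\in[0,1]$ put
$$x_n(t)=\sigma(t/r_n),\qquad f_{n,\lambda}(t)=f\big((1-\lambda)x_n(t)+\lambda x_{n+1}(t)\big),\qquad f_n=f_{n,0}.$$
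These are smooth loops in the class $\gamma$, equal to the identity off a compact subset of $(0,r_n)$. Note that $f_{n,1}=f_{n+1}$.

Fix $n$ and put $I_j=[0,r_n]+j\alpha\subset S^1$. Any $q_n$ consecutive intervals $I_j$ are pairwise disjoint. Define a smooth loop $\Psi_n$ by
$$\Psi_n(\tau+j\alpha)=f_{n,j/q_n}(\tau)\,f_{n+1}(\tau)^{-1},\qquad\tau\in[0,r_n],\quad1\leq j\leq q_n,$$
and $\Psi_n=\id$ elsewhere. It is the identity on $I_{q_n}$, and hence also on $I_0$. The set where $\Psi_n\neq\id$ has measure at most $q_nr_n=1/(4n)$. Define $e_n$ by
$$\Psi_n(t+\alpha)f_{n+1}(t)\Psi_n(t)^{-1}=e_n(t)f_n(t).\eqno(10)$$
Direct substitution gives
$$e_n(\tau+j\alpha)=f_{n,(j+1)/q_n}(\tau)\,f_{n,j/q_n}(\tau)^{-1},\qquad\tau\in[0,r_n],\quad0\leq j<q_n,\eqno(11)$$
and $e_n=\id$ elsewhere.

\subs{4.3 The limit loop}

Apply Lemma 2.A to the set of all smooth functions, and extend $H_1,\dots,H_R$ to an $R$-periodic sequence. Put $g_n=g_{H_n}$, $M_n=M_{H_n}$ and
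$$\Theta_n(t)=g_n(q_nt),\qquad\Phi_1=\id,\qquad\Phi_{n+1}=\Phi_n\Theta_n\Psi_n,$$
$$h_n(t)=\Phi_n(t+\alpha)f_n(t)\Phi_n(t)^{-1}.$$
Each $h_n$ is a smooth loop in the class $\gamma$.

The values of all the loops $f_n,\Theta_n,\Psi_n$ lie in one compact set, so (5) applies to $\Phi_n$. We have $\|\Ha[\Theta_n]\|_k\leq Cq_n$ and $\|\Ha[\Psi_n]\|_k\leq C/r_{n+1}$. By (5) and (6),
$$\|\Ha[\Phi_n]\|_k+\|\Ha[\Phi_n\Theta_n]\|_k\leq C^nq_n.\eqno(12)$$

Since $q_nr_n\leq\frac14$, the loop $\Theta_n$ is the identity on $[0,r_n]$. So $\Theta_n(t)$ commutes with $f_n(t)$ for every $t$. Together with (10) this gives
$$h_{n+1}(t)=\Phi_n(t+\alpha)\,w_n(t)\,f_n(t)\,\Phi_n(t)^{-1},\eqno(13)$$
where $w_n(t)=\Theta_n(t+\alpha)e_n(t)\Theta_n(t)^{-1}$.

\stat{Lemma 4.3.A.}{$d_k(w_n,\id)\leq C/q_n$ and $\|\Ha[w_n]\|_k\leq C/(q_nr_{n+1})$.}

\noindent{\it Proof:} By (11),
$$w_n(t)=g_n(s+\delta)\,f(x+\eta)\,f(x)^{-1}g_n(s)^{-1}.$$
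Here $s=q_nt$, and $\delta$ is the difference between $q_n\alpha$ and the nearest integer. For $t=\tau+j\alpha$ as in (11),
$$\eta=(x_{n+1}(\tau)-x_n(\tau))/q_n,\qquad x=x_n(\tau)+j\eta,$$
while $x=\eta=0$ for all other $t$. Thus
$$|\delta|,|\eta|\leq1/q_n,\qquad|\dot s|,|\dot x|\leq C/r_{n+1},\qquad|\dot\eta|\leq C/(q_nr_{n+1}).$$
The expression for $w_n$ is one of $R$ fixed smooth families, periodic in the parameters $s,x,\delta,\eta$. It equals the identity when $\delta=\eta=0$. So its distance to the identity and its derivatives in $s$ and $x$ are $O(1/q_n)$ in every $C^k$-norm. Its derivative in $\eta$ is bounded. Both estimates follow.
\QED

By (5), (13) and the lemma, $d_k(h_{n+1},h_n)\leq C^n/q_n$. Since $q_{n+1}\geq4^{n^2}q_n$, the loops $h_n$ converge uniformly to a continuous loop $h$ in the class $\gamma$, and
$$d_k(h,h_n)\leq C^n/q_n.\eqno(14)$$

\subs{4.4 Strict ergodicity}

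Let $F$ be a smooth function of zero mean on $S^1\times Y$, and let $\nu$ be an invariant probability measure of $T_{h,\alpha}$. We have to show that $\int F\,d\nu=0$. Put
$$F_n(t,y)=F(t,\Phi_n(t)\Theta_n(t)y),\qquad V_n(y)=\int_0^1F_n(t,y)\,dt.$$
By (5) and (12), $F_n$ has Lipschitz constant at most $C^n$ in $y$ and at most $C^nq_n$ in $t$. The function $V_n$ has zero mean, and $\|V_n\|\leq\|F\|$.

\medskip
1) We claim that $\|V_n\|\to0$. We have
$$F_{n+1}(t,y)=F_n\big(t,\Psi_n(t)g_{n+1}(q_{n+1}t)y\big).$$
Omitting $\Psi_n$ changes the integral over $t$ by $O(1/n)$. Substituting $t=(j+s)/q_{n+1}$, we get
$$V_{n+1}(y)=\int_0^1\frac1{q_{n+1}}\sum_{j=0}^{q_{n+1}-1}F_n\Big(\frac{j+s}{q_{n+1}},\,g_{n+1}(s)y\Big)ds+O(1/n).$$
The Riemann sum differs from $V_n(g_{n+1}(s)y)$ by at most $C^nq_n/q_{n+1}$. Hence $\|V_{n+1}-M_{n+1}V_n\|\to0$. The operators $M_n$ do not increase the norm, so (3) gives
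$$\|V_{(i+1)R}\|\leq(1-\eps)\|V_{iR}\|+o(1),$$
and the claim follows.

\medskip
2) Let $\nu_n$ be the image of $\nu$ under $(t,y)\mapsto(t,\Phi_{n+1}(t)^{-1}y)$. It projects to Lebesgue measure on $S^1$, since $\alpha$ is irrational. It is invariant under $T_{u,\alpha}$, where
$$u(t)=\Phi_{n+1}(t+\alpha)^{-1}h(t)\Phi_{n+1}(t).$$
By (5) and (14), $d_0(u,f_{n+1})\leq C^n/q_{n+1}$. Also $f_{n+1}=\id$ off an interval of length $r_{n+1}$. Therefore
$$\int\dist(u(t)y,y)\,d\nu_n\leq C^n/q_{n+1}.$$
Write $T_{u,\alpha}^j(t,y)=(t+j\alpha,y_j)$. By invariance and the triangle inequality,
$$\int\dist(y_j,y)\,d\nu_n\leq jC^n/q_{n+1}.\eqno(15)$$

\medskip
3) Now we compute:
\begin{align*}
\int F\,d\nu&=\int F_n(t,\Psi_n(t)y)\,d\nu_n=\int F_n\,d\nu_n+o(1)\\
&=\frac1{N_n}\sum_{j=0}^{N_n-1}\int F_n(t+j\alpha,y_j)\,d\nu_n+o(1)\\
&=\frac1{N_n}\sum_{j=0}^{N_n-1}\int F_n(t+j\alpha,y)\,d\nu_n+o(1)\\
&=\int V_n(y)\,d\nu_n+o(1).
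\end{align*}
The error in the first line is $O(1/n)$. The second line uses invariance. The new error in the third line is at most $C^nN_n/q_{n+1}$ by (15), and in the fourth line it is at most $C^nq_n/N_n$ by (7). Both tend to zero by (8). By step 1, $\int F\,d\nu=0$. Thus $T_{h,\alpha}$ is strictly ergodic.

\subs{4.5 The H\"older estimate}

Assume now that $\alpha$ is of Roth type. Write $\Phi(t)=\Phi_n(t+\alpha)$ and $v_n=\Phi w_n\Phi^{-1}$. Then $h_{n+1}=v_nh_n$ by (13), and $d_k(v_n,\id)\leq C^n/q_n$. Applying (6) to the identity $v_n\Phi=\Phi w_n$, we get
$$\Ha[v_n]=\big(\Ha[\Phi]-\Ha[\Phi]\circ v_n^{-1}\big)+\Ha[w_n]\circ\Phi^{-1}.$$
By (12), the $C^k$-norm of the first term is at most $\|\Ha[\Phi]\|_{k+1}\,d_k(v_n,\id)\leq C^n$. By (5) and 4.3.A, that of the second term is at most $C^nq_{n+1}/q_n$.

The sequences $v_n$ and $h_n$ converge uniformly, so their values lie in a compact set. Hence (6) gives
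$$\|\Ha[h_{n+1}]\|_k\leq C\|\Ha[h_n]\|_k+C^nq_{n+1}/q_n.$$
By induction and (9), for every $k$,
$$\|\Ha[h_n]\|_k\leq C^n\max_{j\leq n}\frac{q_{j+1}}{q_j}=q_n^{o(1)}.$$
Consequently $d_k(h_n(t),h_n(t'))\leq q_n^{o(1)}|t-t'|$.

Given distinct nearby points $t,t'$, choose $n$ with $1/q_n\leq|t-t'|<1/q_{n-1}$. By (14) and (9),
$$d_k(h(t),h(t'))\leq2C^n/q_n+q_n^{o(1)}|t-t'|\leq q_{n-1}^{o(1)}|t-t'|\leq|t-t'|^{1-o(1)}$$
as $|t-t'|\to0$. So $h$ is $\beta$-H\"older for every $\beta<1$. This proves Theorem 1.3.A.
\QED

\sect{References}

\refer{ABD} A.~Avila, J.~Bochi and D.~Damanik, Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts, {\it Duke Math. J.} {\bf 146} (2009), 253--280.

\refer{AK} D.~Anosov and A.~Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, {\it Trans. Moscow Math. Soc.} {\bf 23} (1970), 1--35.

\refer{AL} S.~Anjos and R.~Leclercq, Non-contractible Hamiltonian loops in the kernel of Seidel's representation, arXiv:1602.05787.

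\refer{AM} M.~Abreu and D.~McDuff, Topology of symplectomorphism groups of rational ruled surfaces, {\it J. Amer. Math. Soc.} {\bf 13} (2000), 971--1009.

\refer{BFM} A.~Borel, R.~Friedman and J.~Morgan, Almost commuting elements in compact Lie groups, {\it Mem. Amer. Math. Soc.} {\bf 157} (2002).

\refer{El} L.H.~Eliasson, Ergodic skew-systems on $T^d\times SO(3,\R)$, {\it Ergodic Theory Dynam. Systems} {\bf 22} (2002), 1429--1449.

\refer{En} M.~Entov, Commutator length of symplectomorphisms, {\it Comment. Math. Helv.} {\bf 79} (2004), 58--104.

\refer{F} H.~Furstenberg, Strict ergodicity and transformation of the torus, {\it Amer. J. Math.} {\bf 83} (1961), 573--601.

\refer{FH} A.~Fathi and M.~Herman, Existence de diff\'eomorphismes minimaux, {\it Ast\'erisque} {\bf 49} (1977), 37--59.

\refer{FS} B.~Fayad and M.~Saprykina, Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 38} (2005), 339--364.

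\refer{Go} M.~Goto, A theorem on compact semi-simple groups, {\it J. Math. Soc. Japan} {\bf 1} (1949), 270--272.

\refer{Gr} M.~Gromov, Pseudo holomorphic curves in symplectic manifolds, {\it Invent. Math.} {\bf 82} (1985), 307--347.

\refer{HPZ} X.~Hou, Y.~Pan and Q.~Zhou, Dynamical classification of analytic one-frequency quasi-periodic $SO(3,\R)$-cocycles, arXiv:2311.17537.

\refer{ILR} A.~Iwanik, M.~Lema\'nczyk and D.~Rudolph, Absolutely continuous cocycles over irrational rotations, {\it Israel J. Math.} {\bf 83} (1993), 73--95.

\refer{Ka} N.~Karaliolios, A note on cocycles in ${\bf T}\times SO(3)$, arXiv:2602.08514.

\refer{LS} F.~Lalonde and E.~Shelukhin, Proof of the main conjecture on $g$-areas, arXiv:1411.1452.

\refer{On} K.~Ono, Floer--Novikov cohomology and the flux conjecture, {\it Geom. Funct. Anal.} {\bf 16} (2006), 981--1020.

\refer{Os} Y.~Ostrover, Calabi quasi-morphisms for some non-monotone symplectic manifolds, {\it Algebr. Geom. Topol.} {\bf 6} (2006), 405--434.

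\refer{P1} L.~Polterovich, Hamiltonian loops and Arnold's principle, {\it Amer. Math. Soc. Transl.} (2) {\bf 180} (1997), 181--187.

\refer{P2} L.~Polterovich, Hamiltonian loops from the ergodic point of view, {\it J. Eur. Math. Soc.} {\bf 1} (1999), 87--107; arXiv:math/9806152.

\refer{Sm} S.~Smale, Diffeomorphisms of the 2-sphere, {\it Proc. Amer. Math. Soc.} {\bf 10} (1959), 621--626.

\end{document}
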